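\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathsf{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\M}{\mathsf{M}}
\renewcommand{\O}{\mathsf{O}}
\newcommand{\Isom}{\mathsf{Isom}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbar}[1]{\overline{\mathcal{D}_{#1}}}
\newcommand{\ep}{\varepsilon}

\newtheoremstyle{plainsf}{6pt}{6pt}{\itshape}{}{\sffamily\bfseries}{:}{0.5em}{}
\newtheoremstyle{remarksf}{6pt}{6pt}{\normalfont}{}{\sffamily\bfseries}{:}{0.5em}{}
\theoremstyle{plainsf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
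\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remarksf}
\newtheorem*{remark}{Remark}

\title{\bfseries\scshape Orthogonal Groups, Their Limits,\\ and the Cayley Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Trettel's theorem that the Chabauty closure of the
diagonal orthogonal groups in $\GL(n;\R)$ is the maximal wonderful model of the coordinate
hyperplane arrangement, cellulated by $2^{n-1}$ permutohedra.
The Cayley transform and its translates by sign matrices form a fixed collection of charts
in which all of these groups, and all of their limits, are linear subspaces.
Convergence of groups then reduces to convergence of the coefficients of linear equations.
The classification of conjugacy limits of $\O(p,q)$ by Cooper, Danciger and Wienhard follows.
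\end{abstract}

\section*{Summary of Results}

A geometry defined by a quadratic form can degenerate inside projective geometry, as the
sphere and the hyperbolic plane do to the Euclidean plane.
On the level of groups, such a degeneration is a convergent sequence in the Chabauty space
$\Cl(\GL(n;\R))$ of closed subgroups.
This space is compact and metrizable, and $H_m\to H$ if and only if the following two
conditions hold \cite[\S E.1]{BP}.
\begin{itemize}
\item[(C1)] Every element of $H$ is the limit of a sequence $h_m\in H_m$.
\item[(C2)] Every accumulation point in $\GL(n;\R)$ of a sequence $h_m\in H_m$ lies in $H$.
\end{itemize}
For the maximal compact subgroups of a semisimple group, the limits were determined by
Guivarc'h, Ji and Taylor \cite{GJT}; see also Haettel \cite{Haettel}.
Cooper, Danciger and Wienhard \cite{CDW} treated all symmetric subgroups, using the
structure theory of affine symmetric spaces. For $\O(p,q)$ they found the following groups.

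\begin{definition}
A \emph{partial flag of quadratic forms} $(\beta,\F)$ of \emph{length} $k$ consists of
subspaces $\R^n=V_0\supsetneq\cdots\supsetneq V_k\supsetneq V_{k+1}=0$ and a nondegenerate
quadratic form $\beta_a$ on each $V_a/V_{a+1}$.
Its \emph{isometry group} $\Isom(\beta,\F)$ consists of the linear automorphisms of $\R^n$
preserving every $V_a$ and every $\beta_a$.
\end{definition}

\noindent
Trettel \cite[Chapter 6]{Trettel} determined how the limits of diagonal orthogonal groups fit
together into a space. Fix $n\geq 2$, write $[n]=\{1,\ldots,n\}$, and let $T\subset\RP^{n-1}$
be the set of points $[\lambda]$ with all $\lambda_i\neq0$.

\begin{definition}
The set $\D_n\subset\Cl(\GL(n;\R))$ consists of the groups $\O(\diag(\lambda))$ for
$[\lambda]\in T$.
The \emph{maximal wonderful model} $Y$ of the coordinate hyperplane arrangement is the closure
of $T$ under the embedding
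$$T\hookrightarrow\prod_{\varnothing\neq S\subseteq[n]}\P(\R^S),\qquad
[\lambda]\mapsto\big([\lambda_i]_{i\in S}\big)_S.$$
\end{definition}

\noindent
This is the definition of De Concini and Procesi \cite{DP}, who also describe $Y$ as the
blowup of $\RP^{n-1}$ along all coordinate subspaces in order of increasing dimension.
We work only with the definition. Our goal is a new proof of the following.

\begin{theorem}[Trettel]
\label{thm:main}
The map $[\lambda]\mapsto\O(\diag(\lambda))$ extends to a homeomorphism $Y\to\Dbar{n}$.
Furthermore:
\begin{enumerate}
\item $\Dbar{n}$ is a compact connected smooth manifold of dimension $n-1$.
\item The closures of the $2^{n-1}$ components of $\D_n$ are permutohedra, and their faces form
a cellulation of $\Dbar{n}$.
\item Groups in the same open cell are conjugate by a diagonal matrix. A group in a cell of
codimension $k$ is the isometry group of a partial flag of quadratic forms of length $k$.
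\end{enumerate}
\end{theorem}

\noindent
The proof in \cite{Trettel} replaces each group by its Lie algebra, takes the closure in a
Grassmannian and then in a product of projective lines, and compares the result with $Y$.
The first step is the delicate one. Passing to Lie algebras is discontinuous on
$\Cl(\GL(n;\R))$, and its continuity on $\Dbar{n}$ is deduced from the theorem of \cite{CDW}
that conjugacy limits of algebraic groups do not jump in dimension.
A Lie algebra also determines only an identity component, while the groups in $\Dbar{n}$ have
up to $2^n$ components.

We handle both points with one formula, the equivalence \eqref{eq:key} of
Section \ref{sec:cayley}, which recovers the entire group from its Lie algebra in a way that
does not depend on the group. With it we define the map $Y\to\Dbar{n}$ directly, and check
(C1) and (C2) in a few lines. We use no Lie theory, no algebraic groups, no result of
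\cite{CDW} or \cite{Trettel}, and no theory of blowups.

The ingredients have a history. Recording a limit by pairwise ratios of eigenvalues, or by an
ordered partition, is taken from \cite{Trettel}.
The charts of Lemma \ref{lem:charts} are the usual ones on $Y$ \cite{DP}, and in them our
linear spaces are the Cayley--Klein algebras \cite{AHPS}.
The transform is Cayley's \cite{Cayley}, and the use of sign matrices to bring a matrix into
its domain appears in Liebeck and Osborne \cite{LO} and in Kahan \cite{Kahan}.
The cellulation of $Y$ is also known \cite{DJS}. The map we use to obtain it is a toric moment
map \cite[\S4.2]{Fulton}, and is the expected score in Zermelo's model of a tournament
\cite{Zermelo}. What is new, to our knowledge, is the use of signed Cayley transforms to
compute this Chabauty closure. Everything we need about these ingredients is proved below.

\section{The Wonderful Model in Coordinates}
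\label{sec:model}

For $i\neq j$, the factor $S=\{i,j\}$ provides a continuous function
$r_{ij}\colon Y\to\R\cup\{\infty\}=\RP^1$ extending $\lambda_j/\lambda_i$, with
$r_{ji}=1/r_{ij}$. We call these functions the \emph{ratios}.
Given an ordering $\sigma=(\sigma_1,\ldots,\sigma_n)$ of $[n]$, put
$t_l=r_{\sigma_l\sigma_{l+1}}$ for $1\leq l<n$, and let $Y_\sigma\supset T$ be the open subset
of $Y$ where all $t_l$ are finite.

\begin{lemma}
\label{lem:charts}
The sets $Y_\sigma$ cover $Y$, and each $t=(t_1,\ldots,t_{n-1})\colon Y_\sigma\to\R^{n-1}$ is a
homeomorphism. On $Y_\sigma$ we have $r_{\sigma_i\sigma_j}=t_i\cdots t_{j-1}$ for $i<j$.
\end{lemma}
\begin{proof}
Sorting the $|\lambda_i|$ shows that each point of $T$ satisfies
$|t_1|,\ldots,|t_{n-1}|\leq1$ for some $\sigma$. This is a finite union of closed conditions,
so it holds on all of $Y$, and the $Y_\sigma$ cover.

Relabel so that $\sigma=(1,\ldots,n)$. The $S$-component of a point of $T$ is
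$$\big[\,t_s\cdots t_{j-1}\,\big]_{j\in S},\qquad s=\min S.$$
The entry with $j=s$ is the empty product $1$, so this formula defines a continuous map $\phi$
from all of $\R^{n-1}$ to $\prod_S\P(\R^S)$. It sends $(\R^\times)^{n-1}$ onto $T$, so its image
lies in $Y$. The factors $S=\{i,j\}$ show that $r_{ij}\circ\phi=t_i\cdots t_{j-1}$; in
particular $\phi$ lands in $Y_\sigma$ and $t\circ\phi$ is the identity.
Finally, $\phi\circ t$ is the identity on the dense subset $T$ of $Y_\sigma$, hence on $Y_\sigma$.
\end{proof}

\begin{corollary}
\label{cor:manifold}
$Y$ is a compact connected smooth $(n-1)$-manifold, and a point of $Y$ is determined by its ratios.
\end{corollary}
\begin{proof}
$Y$ is closed in a product of projective spaces, and its charts are connected and all contain
$T$. In a chart each ratio is a monomial or the reciprocal of one, so the transition maps are
smooth. The ratios of a point tell us which charts contain it, and its coordinates in each.
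\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:charts} works over $\C$ as well, and the real points of the
resulting charts are those with $t\in\R^{n-1}$. So $Y$ is also the set of real points of the
algebraic variety of \cite{DP}.
\end{remark}

\noindent
Next we name the points of $Y$. Let $\B=(B_0,\ldots,B_k)$ be an ordered partition of $[n]$ into
nonempty \emph{blocks}, and write $a(i)$ for the index of the block containing $i$.
For $x\in(\R^\times)^n$ set
$$y(\B,x)=\lim_{s\to0^+}\big[\,s^{a(1)}x_1:\cdots:s^{a(n)}x_n\,\big]\in Y.$$
The limit exists, as one sees by cancelling the lowest power of $s$ in each factor $\P(\R^S)$.
Its ratios are
\begin{equation}
\label{eq:ratios}
r_{ij}=\begin{cases}
0& a(i)<a(j),\\
x_j/x_i& a(i)=a(j),\\
\infty& a(i)>a(j).
\end{cases}
\end{equation}
By Corollary \ref{cor:manifold}, then, $y(\B,x)=y(\B',x')$ if and only if $\B=\B'$ and $x,x'$
are proportional on each block.
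For $\ep\in\{\pm1\}^n$, let $T_\ep$ be the component of $T$ containing $[\ep]$, and $Y_\ep$ its
closure in $Y$. We write $T_+$ and $Y_+$ when $\ep=(1,\ldots,1)$.

\begin{lemma}
\label{lem:points}
Every point of $Y$ has the form $y(\B,x)$, and $Y_\ep$ consists of the points $y(\B,x)$ with
$\mathsf{sgn}(x)=\ep$.
\end{lemma}
\begin{proof}
Let $y\in Y_\sigma$ have coordinates $t$. Form $\B$ by cutting the list $\sigma$ after each
position $l$ with $t_l=0$, and let $x_{\sigma_j}$ be the product of the nonzero numbers among
$t_1,\ldots,t_{j-1}$. By \eqref{eq:ratios}, $y(\B,x)$ lies in $Y_\sigma$ and has coordinates
$t$, so it equals $y$.

If $y\in Y_+$ then all $t_l\geq0$, so this $x$ is positive. Conversely, if $x$ is positive then
the path defining $y(\B,x)$ lies in $T_+$.
Coordinatewise multiplication by $\ep$ is a homeomorphism of $Y$ taking $Y_+$ to $Y_\ep$ and
$y(\B,x)$ to $y(\B,\ep x)$, which gives the general case.
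\end{proof}

\section{Linearizing the Groups}
\label{sec:cayley}

We now attach a group and a linear space to each point of $Y$.
Call a matrix $A\in\M(n;\R)$ \emph{$\B$-triangular} if $A_{ij}=0$ whenever $a(i)<a(j)$, and write
$A_a$ for its diagonal block with rows and columns in $B_a$.

\begin{definition}
For $y=y(\B,x)$, let $J_a=\diag(x_i)_{i\in B_a}$ and define
\begin{align*}
G_y&=\{\,g\text{ $\B$-triangular}\mid g_a^TJ_ag_a=J_a\text{ for all }a\,\},\\
\g_y&=\{\,X\text{ $\B$-triangular}\mid X_a^TJ_a+J_aX_a=0\text{ for all }a\,\}.
\end{align*}
\end{definition}

\noindent
Rescaling $x$ on a block changes neither set, so both depend only on $y$.
The group $G_y$ is closed in $\GL(n;\R)$: it is $\Isom(\beta,\F)$ for the flag of length $k$
with $V_a$ spanned by the $e_i$ with $a(i)\geq a$, and $\beta_a$ given by $J_a$.
For $y=[\lambda]\in T$ it is $\O(\diag(\lambda))$.

By \eqref{eq:ratios}, on the chart $Y_\sigma$ with $\sigma=(1,\ldots,n)$ we have
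\begin{equation}
\label{eq:linear}
\g_y=\{\,X\mid X_{ii}=0\text{ for all }i,\quad X_{ij}=-r_{ij}(y)\,X_{ji}\text{ for all }i<j\,\},
\end{equation}
and the other charts differ by relabeling. Thus the entries below the diagonal are free, and
the remaining entries depend continuously on these and on $y$.
The next lemma transfers this description to $G_y$.

\begin{definition}
On the open set $U=\{A\in\M(n;\R)\mid\det(I+A)\neq0\}$, the \emph{Cayley transform} is
$c(A)=2(I+A)^{-1}-I=(I-A)(I+A)^{-1}$.
A \emph{sign matrix} is a diagonal matrix with entries $\pm1$.
\end{definition}

\noindent
Since $I+c(A)=2(I+A)^{-1}$, the map $c$ is a homeomorphism of $U$ equal to its own inverse.

\begin{lemma}
\label{lem:cayley}
For each $g\in\M(n;\R)$ there is a sign matrix $D$ with $Dg\in U$. For any such $D$ and every
$y\in Y$,
\begin{equation}
\label{eq:key}
g\in G_y\iff c(Dg)\in\g_y.
\end{equation}
\end{lemma}
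\begin{proof}
The polynomial $\det(I+\diag(d)\,g)$ is affine in each variable $d_i$. Its average over
$d\in\{\pm1\}^n$ is therefore its value at $d=0$, which is $1$. This gives the first claim.

Every $G_y$ contains every sign matrix, so we may replace $g$ by $Dg$ and assume $D=I$.
Put $X=c(g)$. Inversion preserves $\B$-triangular matrices and acts separately on their
diagonal blocks, and hence so does $c$. Thus $g$ is $\B$-triangular if and only if $X$ is, and
in that case $X_a(I+g_a)=I-g_a$ with $I+g_a$ invertible. Now \eqref{eq:key} follows from
\begin{align*}
(I+g_a)^T(X_a^TJ_a+J_aX_a)(I+g_a)
&=(I-g_a)^TJ_a(I+g_a)+(I+g_a)^TJ_a(I-g_a)\\
&=2\,(J_a-g_a^TJ_ag_a).\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:homeo}
The map $y\mapsto G_y$ is a homeomorphism $Y\to\Dbar{n}$.
\end{proposition}
\begin{proof}
Let $y_m\to y$. We may assume all these points lie in the chart where \eqref{eq:linear} holds.

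For (C1), take $g\in G_y$, choose $D$ with $Dg\in U$, and put $X=c(Dg)\in\g_y$.
Let $X_m\in\g_{y_m}$ have the same entries as $X$ below the diagonal. Then $X_m\to X$ by
\eqref{eq:linear}. So for large $m$ the matrices $D\,c(X_m)$ are defined, lie in $G_{y_m}$ by
\eqref{eq:key}, and converge to $g$.

For (C2), suppose $g_m\in G_{y_m}$ converges to $g$ along a subsequence, and choose $D$ with
$Dg\in U$. Along this subsequence, eventually $Dg_m\in U$ and $c(Dg_m)\in\g_{y_m}$.
Taking limits in the equations \eqref{eq:linear} gives $c(Dg)\in\g_y$, so $g\in G_y$.

Thus the map is continuous. To see that it is injective, note that $G_y$ determines
$c(G_y\cap U)=\g_y\cap U$, a neighborhood of $0$ in $\g_y$, and so determines $\g_y$.
By \eqref{eq:linear}, the matrices of $\g_y$ supported on the two positions $(i,j)$ and $(j,i)$
form the line $X_{ij}/X_{ji}=-r_{ij}(y)$, the value $\infty$ being allowed.
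Hence $G_y$ determines the ratios of $y$, and these determine $y$.

As $Y$ is compact and $\Cl(\GL(n;\R))$ is Hausdorff, the map is a homeomorphism onto a closed
subset. It takes the dense set $T$ onto $\D_n$, so this subset is $\Dbar{n}$.
\end{proof}

\section{$\Dbar{n}$ as a Union of Permutohedra}
\label{sec:cells}

The \emph{permutohedron} $\Pi$ is the convex hull of the permutations of $(0,1,\ldots,n-1)$.
By a theorem of Rado \cite{Rado}, it is the subset of the hyperplane $\sum_iz_i=\binom n2$
defined by
\begin{equation}
\label{eq:perm}
\sum_{i\in S}z_i\geq\binom{|S|}{2}\qquad\text{for all }\varnothing\neq S\subsetneq[n].
\end{equation}
As for any polytope, two points lie in the same open face exactly when the same inequalities
are equalities at both. We compare these faces with the following subsets of $Y$.

\begin{definition}
The \emph{cell} of type $(\B,\ep)$ is $C(\B,\ep)=\{\,y(\B,x)\mid\mathsf{sgn}(x)=\ep\,\}$.
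\end{definition}

\noindent
This set depends only on $\B$ and on $\ep$ up to a sign on each block, and any one of its points
determines these data. So the cells partition $Y$, and by Lemma \ref{lem:points} the cells
$C(\B,\ep)$ with $\ep$ fixed partition $Y_\ep$.
In a chart $Y_\sigma$ listing the blocks $B_0,\ldots,B_k$ in order, $C(\B,\ep)$ is obtained by
setting $k$ coordinates to zero and prescribing the signs of the others. It therefore has
codimension $k$.

Define continuous functions $p_{ij}\colon Y\to[0,1]$ and $\mu\colon Y\to\R^n$ by
$$p_{ij}=\frac{1}{1+|r_{ij}|},\qquad\mu_i=\sum_{j\neq i}p_{ij}.$$

\begin{proposition}
\label{prop:cells}
For each $\ep$, the map $\mu$ restricts to a homeomorphism $Y_\ep\to\Pi$, taking the cells
$C(\B,\ep)$ to the open faces of $\Pi$.
\end{proposition}
\begin{proof}
Multiplication by $\ep$ does not change $\mu$, so it is enough to treat $Y_+$.
Since $p_{ij}+p_{ji}=1$, for every $S\subseteq[n]$ we have
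$$\sum_{i\in S}\mu_i=\binom{|S|}{2}+\sum_{i\in S,\ j\notin S}p_{ij}.$$
So $\mu$ maps into $\Pi$. At $y(\B,x)$, we have $p_{ij}=0$ exactly when $a(j)<a(i)$.
Thus \eqref{eq:perm} is an equality exactly for the sets $S=B_a\cup\cdots\cup B_k$ with $a\geq1$.
It follows that two points map to the same open face if and only if they have the same
partition $\B$, and that the points of $Y_+$ mapping to the interior of $\Pi$ are those of $T_+$.

For injectivity, suppose $y=y(\B,x)$ and $y'=y(\B,x')$ have the same image, with $x,x'$ positive.
In a block $B$, choose $i$ maximizing $x_i/x_i'$. Then $p_{ij}(y)\geq p_{ij}(y')$ for
$j\in B\smallsetminus\{i\}$, while $p_{ij}(y)=p_{ij}(y')$ for $j\notin B$.
As $\mu_i(y)=\mu_i(y')$, all of these are equalities, so $x$ and $x'$ are proportional on $B$.
This holds for every block, so $y=y'$.

For surjectivity, note that $\mu(Y_+)$ is compact and meets the interior of $\Pi$ in $\mu(T_+)$.
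Since $T_+\cong\R^{n-1}$, this set is open by invariance of domain. It is therefore nonempty,
open and closed in the interior of $\Pi$, so it is the whole interior, and $\mu(Y_+)=\Pi$.
A continuous bijection of compact Hausdorff spaces is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:homeo} gives the homeomorphism, and Corollary \ref{cor:manifold} gives (1).
Since $Y_\ep=Y_{-\ep}$, there are $2^{n-1}$ sets $Y_\ep$. By Proposition \ref{prop:cells} each is
a permutohedron whose open faces are cells, and the cells partition $Y$. This is (2).
For (3), a point $y=y(\B,x)$ in a cell of codimension $k$ has $k+1$ blocks, so $G_y$ is the
isometry group of a partial flag of quadratic forms of length $k$.
If $y'=y(\B,x')$ with $x'$ of the same signs as $x$, then the matrix $d=\diag(\sqrt{x_i'/x_i})$
satisfies $J_a'=d_aJ_ad_a$ for all $a$, so $G_{y'}=d^{-1}G_yd$.
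\end{proof}

\noindent
As in \cite{Trettel}, the diagonal groups suffice to classify all limits of orthogonal groups.

\begin{corollary}[Cooper, Danciger, Wienhard]
The limits of conjugates of $\O(p,q)$ in $\GL(p+q;\R)$ are exactly the groups $\Isom(\beta,\F)$
for which the signatures of the forms $\beta_a$ sum to $(p,q)$.
\end{corollary}
\begin{proof}
Fix $\ep$ of signature $(p,q)$. By the spectral theorem, the conjugates of $\O(p,q)$ are the
groups $QG_yQ^{-1}$ with $Q\in\O(n)$ and $y\in T_\ep$. This group depends continuously on
$(Q,y)$ in the compact space $\O(n)\times Y_\ep$. So every limit is some $QG_yQ^{-1}$ with
$y\in Y_\ep$, which has the stated form by Lemma \ref{lem:points}.

Conversely, given $(\beta,\F)$, choose a basis adapted to $\F$ that diagonalizes each $\beta_a$.
In this basis $\Isom(\beta,\F)=G_{y(\B,x)}$ with $x$ of signature $(p,q)$, and this is the limit
of $\O(\diag(s^{a(i)}x_i))$ as $s\to0^+$.
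\end{proof}

\noindent
Replacing $\beta_a$ by $-\beta_a$ does not change the group, which accounts for the exchanges
of signatures allowed in \cite{CDW}.

\section{An Example: The Surface $\Dbar{3}$}

When $n=3$ the permutohedron is a hexagon. An edge lies in two of the four hexagons and a vertex
in all four, so $\Dbar{3}$ has $6$ vertices, $12$ edges and $4$ faces.
The chart $\sigma=(1,2,3)$ is centered at a vertex, and in it
$$\g_y=\left\{\begin{pmatrix}0&-t_1u&-t_1t_2v\\u&0&-t_2w\\v&w&0\end{pmatrix}\;\middle|\;
u,v,w\in\R\right\}.$$
The open quadrant $t_1,t_2>0$ consists of conjugates of $\O(3)$, and the other three of
conjugates of $\O(2,1)$. On the axis $t_1=0$, the group $G_y$ is the product of $\{\pm I\}$ with
the isometry group of the Euclidean plane if $t_2>0$, or of the Minkowski plane if $t_2<0$.
The axis $t_2=0$ carries their contragredients, up to conjugacy.
At the origin, $G_y$ is the group of lower triangular matrices with diagonal entries $\pm1$.
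Its identity component $c(\g_y)$ is the Heisenberg group, and the eight sign matrices of
Lemma \ref{lem:cayley} supply its eight components.

\begin{thebibliography}{99}

\bibitem{AHPS}
J.~A. de Azc\'arraga, F.~J. Herranz, J.~C. P\'erez Bueno and M.~Santander,
\emph{Central extensions of the quasi-orthogonal Lie algebras}, arXiv:q-alg/9612021.

\bibitem{BP}
R.~Benedetti and C.~Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{Cayley}
A.~Cayley, \emph{Sur quelques propri\'et\'es des d\'eterminants gauches},
J. Reine Angew. Math. \textbf{32} (1846).

\bibitem{CDW}
D.~Cooper, J.~Danciger and A.~Wienhard, \emph{Limits of geometries},
Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1408.4109.

\bibitem{DJS}
M.~Davis, T.~Januszkiewicz and R.~Scott, \emph{Nonpositive curvature of blow-ups},
Selecta Math. (N.S.) \textbf{4} (1998).

\bibitem{DP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements},
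Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GJT}
Y.~Guivarc'h, L.~Ji and J.~C. Taylor, \emph{Compactifications of Symmetric Spaces},
Progr. Math. 156, Birkh\"auser, 1998.

\bibitem{Haettel}
T.~Haettel, \emph{Compactification de Chabauty des espaces sym\'etriques de type non compact},
arXiv:0908.0208.

\bibitem{Kahan}
W.~Kahan, \emph{Is there a small skew Cayley transform with zero diagonal?},
Linear Algebra Appl. \textbf{417} (2006).

\bibitem{LO}
H.~Liebeck and A.~Osborne, \emph{The generation of all rational orthogonal matrices},
Amer. Math. Monthly \textbf{98} (1991).

\bibitem{Rado}
R.~Rado, \emph{An inequality}, J. London Math. Soc. \textbf{27} (1952).

\bibitem{Trettel}
S.~J. Trettel, \emph{Families of Geometries, Real Algebras, and Transitions},
Ph.D. thesis, University of California, Santa Barbara, 2019; arXiv:1910.02903.

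\bibitem{Zermelo}
E.~Zermelo, \emph{Die Berechnung der Turnier-Ergebnisse als ein Maximumproblem der
Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{29} (1929).

\end{thebibliography}

\end{document}
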